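# Test ideals and tight closure in injective modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aberbach and Enescu proved that the CS test ideal of a reduced excellent semi-local ring commutes with localization, with completion, and with suitable flat base change. We give a short proof of all three statements. Each follows from the fact that, in any injective module, the tight closure of zero is the submodule killed by the CS test ideal. We prove this fact directly by examining one element of a countable product of injective hulls. The argument assumes no theorem of tight closure theory, not even the existence of test elements.

## 1. Introduction and terminology

Throughout, rings are commutative, Noetherian, and of prime characteristic $p$. For a ring $R$, write $E_R$ for the direct sum of the injective hulls of the fields $R/\mathfrak m$, with $\mathfrak m$ maximal. The ideal
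$$\widetilde\tau(R)=\operatorname{Ann}_R 0^*_{E_R}$$
is called the *CS test ideal* in [1] and is also known as the big test ideal. Since $E_R$ is supported only at maximal ideals, it is not evident that $\widetilde\tau(R)$ should localize. Lyubeznik and Smith [12] proved that it commutes with localization and completion for reduced quotients of excellent regular local rings. Aberbach and Enescu [1, Theorem 3.6] removed the need for such a presentation and added a base change statement. We reprove their result as:

**Theorem 4.2.** *Let $S$ be a reduced excellent semi-local ring.*

1. *For every prime $Q$ of $S$ one has $\widetilde\tau(S_Q)=\widetilde\tau(S)S_Q$.*
2. *One has $\widetilde\tau(\widehat S)=\widetilde\tau(S)\widehat S$.*
3. *Let $R\to S$ be a flat semi-local map from another reduced excellent semi-local ring. Suppose that its closed fibers are Gorenstein and $F$-injective, that its residue field extensions at maximal ideals are separable, and that $R$ and $S$ share a CS test element. Then $\widetilde\tau(S)=\widetilde\tau(R)S$.*

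The proof in [1] is the only earlier one we know in this generality. It takes the Lyubeznik–Smith theorem as input and obtains test elements from the $\Gamma$-construction. It then proves the three statements together by induction on dimension. We need none of these steps. Instead we give a direct proof of:

**Theorem 3.4.** *If $R$ is a reduced excellent semi-local ring, then $0^*_W=(0:_W\widetilde\tau(R))$ for every injective $R$-module $W$.*

Here is the idea. List generators $u_1,u_2,\dots$ of $0^*_{E_R}$. The element $\xi=(u_1,u_2,\dots)$ of $E_R^{\mathbb N}$ has annihilator exactly $\widetilde\tau(R)$, and Lemma 2.4 puts it in the tight closure of zero. By injectivity, any element of $W$ killed by $\widetilde\tau(R)$ is the image of $\xi$ under a linear map. Theorem 4.2 follows because $E_S$ is an injective $R$-module whenever $S$ is flat over $R$.

Several ingredients have antecedents.

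- Lemma 2.1 is in Hochster–Huneke [10, Lemma 7.10]. Lemma 2.2 adapts the relative Frobenius arguments of Enescu [6], Hashimoto [8], and Datta–Murayama [5, §4].
- Lemma 2.4 is a Mittag-Leffler condition in the spirit of Raynaud–Gruson [14] and Datta–Epstein–Tucker [4]. For regular rings it follows from the intersection flatness of Frobenius, studied in [10] and by Datta, Epstein, Schwede and Tucker [3, Theorem E]. The first two steps of its proof parallel their approach. The third combines Fedder's passage through $T/I^{[q]}$ [7] with a variant of the Huneke–Sharp observation that Frobenius preserves injectives over a regular ring [11].
- Sharp [15] used products of modules with a Frobenius action to construct big test elements without the $\Gamma$-construction. In particular Lemma 3.3 is known. The trick with $d^2$ and $d^3$ in our proof of it comes from [9].

All of these lemmas are proved below. The contribution here is Lemma 2.4 for singular rings and the deduction of the whole theorem from it by means of $\xi$.

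We now fix notation. The letter $q=p^e$ denotes a power of $p$, with $e\ge 0$, and $R^\circ$ is the set of elements in no minimal prime. We write $R^{1/q}$ for $R$ viewed as an $R$-algebra through $r\mapsto r^q$, whether or not $R$ is reduced. Put $F_R^e(M)=R^{1/q}\otimes_RM$, with $c\in R$ acting as $c^{1/q}$, and put $u^q=1\otimes u$. Thus $(ru)^q=r^qu^q$. By definition, $u\in 0^*_M$ if some $c\in R^\circ$ satisfies $cu^q=0$ for all $q\gg0$.

For a ring map $R\to S$ and an $S$-module $M$ there is a natural map
$$\rho:F^e_R(M)\longrightarrow F^e_S(M),\qquad cu^q\longmapsto cu^q .$$
It commutes with direct sums, and it is bijective when $S$ is a localization of $R$. We use this last identification without comment.

A local ring $C$ is *$F$-injective* if Frobenius acts injectively on its local cohomology with support in the maximal ideal. It is *geometrically $F$-injective* over a subfield $K$ if $K'\otimes_KC$ is $F$-injective for every finite purely inseparable extension $K'/K$. Regular local rings are $F$-injective, so geometrically regular ones are geometrically $F$-injective. Semi-local rings are completed at the Jacobson radical, and a map is *semi-local* if maximal ideals contract to maximal ideals.

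We freely use textbook commutative algebra [13], including the structure theorems of Cohen and Matlis. We also use two classical results.

- **Kunz's theorem.** If $T$ is regular, then $F^e_T$ is exact.
- **Chevalley's lemma.** Let $N$ be a finitely generated module over a complete local ring $(T,\mathfrak t)$. If submodules $N_1\supseteq N_2\supseteq\cdots$ have zero intersection, then each $\mathfrak t^nN$ contains some $N_j$. (Apply the version for ideals [2] to the idealization $T\ltimes N$.)

## 2. Frobenius and injective modules

In the first three lemmas, $(R,\mathfrak m,K)\to(S,\mathfrak n,L)$ is a flat local map whose closed fiber $C=S/\mathfrak mS$ is Gorenstein of dimension $h$. Lift a system of parameters of $C$ to $\mathbf z=z_1,\dots,z_h$ in $S$, and set
$$H=H^h_{\mathbf z}(S)=\varinjlim_t S/(z_1^t,\dots,z_h^t).$$
When $h=0$, this means $H=S$.

**Lemma 2.1.** *The module $H$ is flat over $R$, and $E_S\cong E_R\otimes_RH$.*

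*Proof.* The elements $z_1^t,\dots,z_h^t$ form a regular sequence on $C$, so each term of the limit is $R$-flat [13, Corollary to Theorem 22.5]. Put $X=E_R\otimes_RH$. Flatness of $S$ and $H$ gives
$$\operatorname{Ext}^i_S(C,X)\cong\operatorname{Ext}^i_R(K,X)\cong\operatorname{Ext}^i_R(K,E_R)\otimes_RH .$$
This vanishes for $i>0$ and is $H^h_{\mathbf z}(C)\cong E_C$ for $i=0$. By change of rings, $\operatorname{Ext}^i_S(L,X)\cong\operatorname{Ext}^i_C(L,E_C)$, which is $L$ for $i=0$ and zero otherwise. Every element of $X$ is killed by a power of $\mathfrak n$, so $X\cong E_S$. ∎

**Lemma 2.2.** *If $C$ is geometrically $F$-injective over $K$, then $\rho:F^e_R(E_S)\to F^e_S(E_S)$ is injective for every $e$.*

*Proof.* The module $H'=S^{1/q}\otimes_SH=H^h_{\mathbf z}(S^{1/q})$ is flat over $R^{1/q}$, by Lemma 2.1 applied to $R^{1/q}\to S^{1/q}$. Hence the natural map
$$\theta_N:N\otimes_RH\longrightarrow N\otimes_{R^{1/q}}H'$$
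is a map between exact functors of the $R^{1/q}$-module $N$. For $N=R^{1/q}\otimes_RE_R$ it is $\rho$, again by Lemma 2.1. This $N$ is a directed union of $R^{1/q}$-modules of finite length. By induction on length and passage to the limit, it suffices to treat $N=K^{1/q}$. In that case $\theta_N$ is
$$K^{1/q}\otimes_KH^h_{\mathbf z}(C)\longrightarrow H^h_{\mathbf z}(C^{1/q}).$$

The source is the union of the modules $H^h_{\mathbf z}(C')$, where $C'=K'\otimes_KC$ and $K'\subseteq K^{1/q}$ is finite over $K$. The composite $C'\to C^{1/q}\to C'^{1/q}$ is the $e$th Frobenius map of $C'$, so it is injective on $H^h_{\mathbf z}$ by hypothesis. Therefore $H^h_{\mathbf z}(C')\to H^h_{\mathbf z}(C^{1/q})$ is injective. ∎

**Lemma 2.3.** *If $C$ is $F$-injective and $L/K$ is separable, then $C$ is geometrically $F$-injective over $K$.*

*Proof.* Let $K'/K$ be finite and purely inseparable, and put $C'=K'\otimes_KC$. Since $K'\otimes_KL$ is a field, the maximal ideal of $C'$ is $\mathfrak nC'$. The only nonzero local cohomology module of $C'$ is $K'\otimes_KH^h_{\mathbf z}(C)$. If $\eta$ generates the socle of $H^h_{\mathbf z}(C)$, this module has the simple socle $K'\otimes_KL\eta$. The Frobenius action $F$ sends $1\otimes\eta$ to $1\otimes F(\eta)\neq0$. Its kernel is thus a submodule not containing the socle, and so is zero. ∎

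The next lemma is the heart of the proof.

**Lemma 2.4.** *Let $R$ be an excellent semi-local ring, $E=E_R$, and $\Pi=E^{\mathbb N}$. For every $e$, the map*
$$\alpha_R:F^e_R(\Pi)\longrightarrow F^e_R(E)^{\mathbb N}$$
*induced by the coordinate projections is injective.*

*Proof.* The map is a finite direct sum indexed by the maximal ideals, so we may assume that $R$ is local. Write $A=\widehat R=T/I$, with $(T,\mathfrak t)$ complete regular local. As $E=E_A$, we also have maps $\alpha_A$ and $\alpha_T$, formed with the same modules $E$ and $\Pi$. The product $\Pi$ is an injective $A$-module. By Matlis's theorem it is a direct sum of modules $E_{A_Q}$, with $Q\in\operatorname{Spec}A$.

*Step 1: it suffices to show that $\alpha_A$ is injective.* Let $Q\in\operatorname{Spec}A$ contract to $P\subset R$. By excellence, the closed fiber of $R_P\to A_Q$ is geometrically regular. Lemma 2.2 shows that $F^e_R(E_{A_Q})\to F^e_A(E_{A_Q})$ is injective. Taking direct sums, we see that $\rho:F^e_R(\Pi)\to F^e_A(\Pi)$ is injective. By naturality it carries $\ker\alpha_R$ into $\ker\alpha_A$.

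*Step 2: $\alpha_T$ is injective.* Recall that $F^e_T$ is exact. An element $\zeta\in\ker\alpha_T$ lies in $F^e_T(N)$ for some finitely generated $T$-submodule $N\subseteq\Pi$. Let $N_j$ be the kernel of the projection $N\to E^j$ to the first $j$ coordinates. Exactness gives $\zeta\in F^e_T(N_j)$ for all $j$. Since $\bigcap_jN_j=0$, Chevalley's lemma yields
$$\zeta\in F^e_T(\mathfrak t^nN)\subseteq\mathfrak t^nF^e_T(N)\qquad\text{for every }n.$$
As $F^e_T(N)$ is finitely generated, $\zeta=0$ by Krull's intersection theorem.

*Step 3: $\alpha_A$ is injective.* Put $B=T/I^{[q]}$. The $q$th power map of $T$ induces a flat map $A\to B$, and for every $A$-module $M$,
$$F^e_T(M)=B\otimes_AM,\qquad F^e_A(M)=F^e_T(M)/IF^e_T(M).$$
For a prime $Q\supseteq I$ of $T$, the closed fiber of $A_Q\to B_Q$ is $T_Q/Q^{[q]}T_Q$, an Artinian complete intersection. Lemma 2.1 with $h=0$ gives $B\otimes_AE_{A_Q}\cong E_{B_Q}$. Hence $F^e_T(\Pi)$ is an injective $B$-module.

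The $B$-linear injection $\alpha_T$ therefore splits, and so remains injective modulo $I$. Since $I$ is finitely generated, reduction modulo $I$ commutes with products. The reduction of $\alpha_T$ is thus $\alpha_A$. ∎

## 3. CS test elements

As in [1], a *CS test element* of $R$ is an element of $\widetilde\tau(R)\cap R^\circ$. We begin with a standard observation, valid over any ring. The module $E_R$ is a cogenerator: each nonzero element of a module has nonzero image under some linear map to $E_R$. Applied to $R/J$, this gives
$$\operatorname{Ann}_R(0:_{E_R}J)=J\qquad\text{for every ideal }J.\tag{a}$$

**Lemma 3.1.** *Let $Z$ assign to each $R$-module $M$ a submodule $Z(M)$, so that every linear map $M\to M'$ sends $Z(M)$ into $Z(M')$. Then $\operatorname{Ann}_RZ(E_R)$ kills every $Z(M)$.*

*Proof.* If $u\in Z(M)$ and $ru\ne0$, choose $f:M\to E_R$ with $f(ru)\neq0$. Then $r$ does not kill $f(u)\in Z(E_R)$. ∎

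In particular $\widetilde\tau(R)$ kills $0^*_M$ for every $M$. If $u\in0^*_M$, then $u^q\in0^*_{F^e_R(M)}$. So any CS test element $c$ satisfies
$$0^*_M=\{u\in M: cu^q=0\text{ for all }q\}.\tag{b}$$

**Proposition 3.2.** *Let $R$ be excellent and semi-local. Fix $c\in R$ and a set $\Sigma$ of powers of $p$, and put*
$$Z(M)=\{u\in M:cu^q=0\text{ for all }q\in\Sigma\},\qquad J=\operatorname{Ann}_RZ(E_R).$$
*Then $Z(W)=(0:_WJ)$ for every injective $R$-module $W$.*

*Proof.* Linear maps preserve $Z$, so Lemma 3.1 gives $Z(W)\subseteq(0:_WJ)$.

The module $E_R$ is a countable union of submodules of finite length, so $Z(E_R)$ has a generating sequence $u_1,u_2,\dots$. The element $\xi=(u_1,u_2,\dots)$ of $\Pi=E_R^{\mathbb N}$ has annihilator $J$. For $q\in\Sigma$ we have $\alpha_R(c\xi^q)=(cu_j^q)_j=0$, so $\xi\in Z(\Pi)$ by Lemma 2.4.

Now let $w\in W$ be killed by $J$. The map $R\xi\to W$ sending $\xi$ to $w$ extends to $\Pi$, because $W$ is injective. Hence $w\in Z(W)$. ∎

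The proposition also produces test elements.

**Lemma 3.3.** *Let $R$ be excellent and semi-local, and let $d\in R$ be such that $R_d$ is regular. Then a power of $d$ lies in $\widetilde\tau(R)$.*

*Proof.* Take $Z$ and $J$ as in Proposition 3.2, and suppose that $Z(M)\subseteq0^*_M$ for all $M$. We claim that a single power of $d$ kills every $Z(M)$.

Let $P$ be a prime not containing $d$, and let $W=E_{R_P}$. For $0\neq w\in W$, Kunz's theorem gives
$$\operatorname{Ann}_{R_P}(w^q)=(\operatorname{Ann}_{R_P}w)^{[q]}\subseteq P^qR_P .$$
Elements of $R^\circ$ are nonzero in $R_P$, so $0^*_W=0$ by Krull's theorem. Thus $(0:_WJ)=Z(W)=0$, which forces $J\not\subseteq P$. Hence $d\in\sqrt J$, and Lemma 3.1 proves the claim.

First apply the claim with $c=1$ and $\Sigma=\{p\}$. After replacing $d$ by a power, we find that $v^p=0$ implies $dv=0$, for any element $v$ of any module. If $d^2v^p=0$, then $(dv)^p=0$, and so $d^2v=0$. Iterating, we obtain
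$$d^2v^q=0\ \Longrightarrow\ d^2v=0\qquad\text{for every }q.\tag{c}$$

Now let $u\in0^*_M$, say $cu^q=0$ for $q\ge q_0$, with $c\in R^\circ$. Apply the claim with this $c$ and $\Sigma=\{q:q\ge q_0\}$. Each $u^q$ lies in $Z(F^e_R(M))$, so there is an $n$ with $d^nu^q=0$ for all $q$. For $q\geq n$ this gives $(du)^q=0$, and then $d^3u=0$ by (c). Thus $d^3\in\widetilde\tau(R)$. ∎

**Theorem 3.4.** *If $R$ is a reduced excellent semi-local ring, then $0^*_W=(0:_W\widetilde\tau(R))$ for every injective $R$-module $W$.*

*Proof.* The regular locus of $R$ is open and contains the minimal primes, so $R_d$ is regular for some $d\in R^\circ$. By Lemma 3.3, a power $c$ of $d$ is a CS test element. In view of (b), the assertion is Proposition 3.2 for this $c$, with $\Sigma$ the set of all powers of $p$. ∎

## 4. CS test ideals under flat base change

The three parts of the main theorem are instances of one statement. Here $S$ need not be excellent or semi-local, and its maximal ideals need not contract to maximal ideals.

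**Theorem 4.1.** *Let $R$ be a reduced excellent semi-local ring, and let $R\to S$ be flat. Suppose that $R$ and $S$ share a CS test element. Suppose also that, for each maximal ideal $\mathfrak n$ of $S$ with contraction $P$, the closed fiber of $R_P\to S_{\mathfrak n}$ is Gorenstein and geometrically $F$-injective over $R_P/PR_P$. Then $\widetilde\tau(S)=\widetilde\tau(R)S$.*

*Proof.* Lemma 2.2, applied to each summand of $E_S$, shows that $F^e_R(E_S)\to F^e_S(E_S)$ is injective for every $e$. Using (b) with the common CS test element, we see that $0^*_{E_S}$ is the same over $S$ as over $R$.

The functor $\operatorname{Hom}_R(-,E_S)=\operatorname{Hom}_S(S\otimes_R-,E_S)$ is exact, so $E_S$ is an injective $R$-module. Theorem 3.4 therefore gives
$$0^*_{E_S}=(0:_{E_S}\widetilde\tau(R)S).$$
Take annihilators in $S$ and use (a). ∎

**Theorem 4.2** (Aberbach–Enescu). *Let $S$ be a reduced excellent semi-local ring.*

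1. *For every prime $Q$ of $S$ one has $\widetilde\tau(S_Q)=\widetilde\tau(S)S_Q$.*
2. *One has $\widetilde\tau(\widehat S)=\widetilde\tau(S)\widehat S$.*
3. *Let $R\to S$ be a flat semi-local map from another reduced excellent semi-local ring. Suppose that its closed fibers are Gorenstein and $F$-injective, that its residue field extensions at maximal ideals are separable, and that $R$ and $S$ share a CS test element. Then $\widetilde\tau(S)=\widetilde\tau(R)S$.*

*Proof.* For (1) and (2), let $S'$ be $S_Q$ or $\widehat S$. Then $S'$ is excellent and semi-local, and $S\to S'$ is flat with regular fibers. Choose $d\in S^\circ$ with $S_d$ regular. Then $d\in(S')^\circ$ and $S'_d$ is regular, so by Lemma 3.3 a power of $d$ is a common CS test element. At each maximal ideal of $S'$, the closed fiber is just the residue field of $S$ at the contracted prime. Hence Theorem 4.1 applies to $S\to S'$.

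For (3), the closed fibers are geometrically $F$-injective by Lemma 2.3, so Theorem 4.1 applies to $R\to S$. ∎
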